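\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\J}{{\mathcal J}}
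\newcommand{\K}{{\mathcal K}}
\newcommand{\MF}{{\mathrm{MF}}}
\newcommand{\HH}{{\mathsf{HH}}}

\begin{document}
\title[Orbifold Jacobian algebras over an arbitrary ring]{Hochschild cohomology and orbifold Jacobian algebras of invertible polynomials over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an invertible polynomial, $G_f$ its group scheme of diagonal symmetries and $G$ a subgroup scheme.
Over $\CC$, Basalaev and Takahashi identified the orbifold Jacobian algebra of $(f,G)$ with the Hochschild cohomology of $G$-equivariant matrix factorizations.
We construct an integral form of the twisted Jacobian algebra and use it to determine the Hochschild cohomology ring of the curved algebra of $(f,G)$ over every commutative ring, with no condition on $|G|$ or on the characteristic.
This ring is a finite module exactly when the index of $G$ in $G_f$ is invertible, and then the isomorphism of Basalaev and Takahashi holds as stated.
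We also show that their theorem does not extend to non-invertible polynomials, which disproves a uniqueness conjecture of Basalaev, Takahashi and Werner.
\end{abstract}
\maketitle

\section{Introduction}
Two $\ZZ/2\ZZ$-graded $\CC$-algebras are attached to an invertible polynomial $f$ and a group $G$ of its diagonal symmetries.
One is the $G$-twisted Jacobian algebra $\Jac'(f,G)$, characterized by axioms in \cite{BTW}.
The other is Shklyarov's algebra $\A^*(f,G)$, whose $G$-invariant part is the Hochschild cohomology of the dg-category $\MF_G(f)$ of equivariant matrix factorizations \cite{S}.
Basalaev and Takahashi \cite{BT} proved that the two are isomorphic.

The polynomial $f$ and its maximal diagonal symmetry group $G_f$ are defined over $\ZZ$. Hence $\MF_G(f)$ and the Hochschild cohomology algebra $\A^*_\kk(f,G)$ make sense over any commutative ring $\kk$.
The description by Jacobian algebras of fixed loci does not.
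In characteristic dividing $|G|$ the group scheme $G$ is not reduced, distinct twisted sectors merge, and the structure constants have vanishing denominators.
Moreover, the critical locus of $f$ may have positive dimension. All of this happens for $f=x^p$ in characteristic $p$.

In this note we remove the assumption on the ground ring.
We write down a lattice $\Jac'_\ZZ(f)$ in $\Jac'(f,G_f)$, on which the character group $L$ of $G_f$ acts.
A subgroup scheme $G\subseteq G_f$ is given by a subgroup $M\subseteq L$ of order $[G_f:G]$. We put $\Jac'_\kk(f,G):=(\Jac'_\ZZ(f)\otimes\kk)^M$ and denote its $G$-invariant part by $\Jac_\kk(f,G)$.

\begin{theorem*}[Theorems~\ref{thm:main} and~\ref{thm:MF}]
Let $f$ be an invertible polynomial, $\kk$ a commutative ring and $G$ a subgroup scheme of $G_f$. The lattice $\Jac'_\ZZ(f)$ is a subring of $\Jac'(f,G_f)$.
If $[G_f:G]$ is invertible in $\kk$, there is a $G$-equivariant isomorphism of $\ZZ/2\ZZ$-graded algebras
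\begin{equation}
\Jac'_\kk(f,G)\cong\A^*_\kk(f,G).
\end{equation}
If in addition $\kk$ is regular noetherian of finite dimension, for example any field, then
\begin{equation}
\Jac_\kk(f,G)\cong\HH^*(\MF_G(f)).
\end{equation}
For arbitrary $G$, the algebra $\A^*_\kk(f,G)$ is the group cohomology $H^*(M,\Jac'_\ZZ(f)\otimes\kk)$ with the product described in Proposition~\ref{prop:product}.
It is a finitely generated $\kk$-module if and only if $[G_f:G]$ is invertible in $\kk$.
\end{theorem*}

The case $\kk=\CC$ is the theorem of \cite{BT}, which we use.
The main new point is that for $G=G_f$ the cohomology over $\ZZ$ has no torsion, because each of its weight spaces lies in a single degree.
When the index is not invertible, our result concerns the curved algebra, that is, Hochschild cohomology of the second kind. In that case we do not compare it with the ordinary Hochschild cohomology of $\MF_G(f)$.

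It is also natural to ask whether $f$ has to be invertible.
It was conjectured in \cite[Section~3.4]{BTW} that the axioms determine the orbifold Jacobian algebra of every isolated singularity.
Section~\ref{sec:noninv} gives a counterexample.

\begin{remark}
The computations of the cup product in \cite{S,BT,HLL}, and for Fermat polynomials with non-abelian groups in \cite{BI}, are all in characteristic zero.
The Koszul complex which we use is Shklyarov's.
Our parametrization of its weights is that of Krawitz's mirror map \cite{Kr}, and the degree estimate in Lemma~\ref{lem:lower} is in the spirit of Borisov's treatment of Berglund--H\"ubsch duality over $\CC$ \cite{Bo}.
The generators of the lattice are modelled on Chern characters of Koszul matrix factorizations, compare \cite{HPSV}.
For chain type, the Grothendieck lattice of the maximally graded category was determined in \cite{AT}.
\end{remark}

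\section{Notations and terminologies}\label{sec:notations}
Following \cite{KS}, an \emph{invertible polynomial} $f=\sum_{j=1}^n\bx^{E_j}$ is a Thom--Sebastiani sum of polynomials of the two \emph{atomic} types
\begin{enumerate}
\item $x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}$ (\emph{chain type}, $n\ge1$),
\item $x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}x_1$ (\emph{loop type}, $n\ge2$).
\end{enumerate}
As usual, all exponents satisfy $a_j\ge2$.
Let $q:\ZZ^n\to\QQ$ be the linear map with $q(E_j)=1$ for all $j$. Its values $q_i$ on the standard basis are positive. Put $\hat c:=n-2\sum_iq_i$.

Let $L:=\ZZ^n/\sum_j\ZZ E_j$, written multiplicatively. Denote by $t^b$ the class of $b\in\ZZ^n$ and by $t_1,\dots,t_n$ the classes of the standard basis.
Put $R:=\ZZ[L]$ and $N:=\sum_{\lambda\in L}\lambda\in R$.
Over a commutative ring $\kk$ we have $G_f=\Spec\,\kk[L]$. By a \emph{subgroup scheme} we mean $G=\Spec\,\kk[L/M]$ for a subgroup $M\subseteq L$. Its index is $|M|$, and a $G$-action is the same as an $L/M$-grading.
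For a complex point $g=(g_1,\dots,g_n)$ of $G_f$ and $\rho\in R$, let $\rho(g)$ be the value of $\rho$ at $t_i=g_i$.
Let $f^g$ be the restriction of $f$ to $\Fix(g)$, $\mu_{f^g}$ its Milnor number, and $d_g$ the codimension of $\Fix(g)$.

Let $f$ be atomic. For chain type we put $x_{n+1}=t_{n+1}=1$, and for loop type we read indices modulo $n$. Thus $\bx^{E_j}=x_j^{a_j}x_{j+1}$ and $t_j^{a_j}t_{j+1}=1$.
For chain type, $L$ is generated by $t_1$ and has order $a_1\cdots a_n$.
For loop type, $L$ is generated by each $t_i$ and has order $a_1\cdots a_n-(-1)^n$.
In both cases $g_i\neq1$ exactly for $i\le d_g$, and for loop type $d_g\in\{0,n\}$.
If $m=\sum_ju_jE_j$ with $u\in\QQ^n$, then
\begin{equation}\label{eq:mu}
m_i=a_iu_i+u_{i-1},
\end{equation}
where $u_0=0$ for chain type and $u_0=u_n$ for loop type.

For $\chi\in L$ there is a unique $u(\chi)\in[0,1)^n$ such that $m(\chi):=\sum_ju_j(\chi)E_j$ is an integer vector with $t^{m(\chi)}=\chi\,t_1\cdots t_n$. Put
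\[
s(\chi):=\#\{j\mid u_j(\chi)=0\},\qquad D(\chi):=\hat c+\sum_{u_j(\chi)\ne0}\bigl(2u_j(\chi)-1\bigr).
\]
These definitions make sense for every invertible polynomial.
For atomic $f$, \eqref{eq:mu} shows that $u_j(\chi)=0$ exactly for $j\le s(\chi)$, and that $m_i(\chi)\geq1$ for $i>s(\chi)$.
Define $r(\chi)\in\ZZ^n_{\ge0}$ by $r_i=0$ for $i\le s(\chi)$ and $r_i=m_i(\chi)-1$ for $i>s(\chi)$.

\begin{lemma}\label{lem:weights}
For chain type, the vectors $r(\chi)$ with $s(\chi)=s$ are exactly those supported in $\{s+1,\dots,n\}$ with $0\le r_{s+1}\le a_{s+1}-2$ and $0\le r_i\le a_i-1$ for $i>s+1$.
For loop type, one $\chi$ has $s(\chi)=n$ and all others have $s(\chi)=0$; the vectors $0$ and $(a_1-1,\dots,a_n-1)$ occur as $r(\chi)$ with $s(\chi)=0$.
\end{lemma}
\begin{proof}
For chain type, solve \eqref{eq:mu} successively for $u_{s+1},\dots,u_n$.
For loop type, $u_i\in\ZZ$ implies $u_{i-1}\in\ZZ$, which gives the first claim.
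The maps $v\mapsto(1-v)/a_i$ are contractions of $[0,1]$ into $[0,\frac12]$, so the solution $u$ of \eqref{eq:mu} for $m=(1,\dots,1)$ lies in $(0,1)^n$.
The solution for $m=(a_1,\dots,a_n)$ is $(1-u_j)_j$.
\end{proof}

We write $\chi_s:=(t_1\cdots t_s)^{-1}$, where $0\le s\le n$ for chain type and $s\in\{0,n\}$ for loop type. Then $s(\chi_s)=s$ and $r(\chi_s)=0$.

\section{Orbifold Jacobian algebra over the integers}\label{sec:jac}
Let $f$ be atomic. We recall the complex algebra in the normalization in which it is compared with $\A^*(f,G_f)$ in \cite[Section~5]{BT}:
\[
\Jac'(f,G_f)=\bigoplus_{g\in G_f(\CC)}\Jac(f^g)\,\xi_g.
\]
Here $\xi_\id=1$, the element $\xi_g$ has parity $d_g$, and the product is bilinear over $\Jac(f)$.
One has $\xi_g\xi_h=0$ if none of $g,h,gh$ is the identity. For $d_g=k>0$,
\begin{equation}\label{eq:BT}
\xi_g\,\xi_{g^{-1}}=\frac{(-1)^{k(k-1)/2}}{\prod_{i=1}^k(g_i-1)}\cdot
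\begin{cases}
a_1\cdots a_k\;x_1^{a_1-2}x_2^{a_2-1}\cdots x_k^{a_k-1}x_{k+1}&\text{(chain)},\\
|L|\;x_1^{a_1-1}\cdots x_n^{a_n-1}&\text{(loop)}.
\end{cases}
\end{equation}
The element $\bx^b\xi_g$ has \emph{weight} $t^b(t_1\cdots t_{d_g})^{-1}\in L$. This grading encodes the $G_f$-action.
We also let $\lambda\in L$ act on the sector of $g$ by the scalar $\lambda(g)$, which is an algebra automorphism.

Put $\eta_0:=1$. For chain type and $1\le s\le n$, put
\begin{equation}\label{eq:etachain}
\eta_s:=\frac1{a_1\cdots a_s}\sum_{\substack{0\le k\le s\\ k\equiv s\ (2)}}\ \prod_{\substack{k<j<s\\ j\not\equiv s\ (2)}}\bigl(-a_jx_j^{a_j-1}\bigr)\sum_{d_g=k}\ \prod_{\substack{1\le c\le k\\ c\equiv s\ (2)}}(1-g_c)\,\xi_g.
\end{equation}
For loop type, put
\begin{equation}\label{eq:etaloop}
\eta_n:=\frac1{|L|}\Bigl(\omega+\sum_{g\ne\id}\ \prod_{\substack{1\le c\le n\\ c\equiv n\ (2)}}(1-g_c)\,\xi_g\Bigr),
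\end{equation}
where $\omega=0$ for odd $n$ and $\omega=\prod_{j\text{ odd}}(-a_jx_j^{a_j-1})-\prod_{j\text{ even}}x_j^{a_j-1}$ for even $n$.
The element $\eta_s$ has weight $\chi_s$.

\begin{definition}
For atomic $f$, let $J=\Jac'_\ZZ(f)$ be the $R[\bx]$-submodule of $\Jac'(f,G_f)$ generated by the elements $\eta_s$.
For a Thom--Sebastiani sum, $\Jac'(f,G_f)$ is the graded tensor product of the algebras of the summands \cite[Section~3]{BT}, and we let $J$ be the tensor product of their modules $J$.
Denote by $J_\chi$ the part of weight $\chi$, and put
\[
\Jac'_\kk(f,G):=(J\otimes\kk)^M,\qquad \Jac_\kk(f,G):=\bigoplus_{\chi\in M}(J_\chi\otimes\kk)^M.
\]
\end{definition}

\begin{example}\label{ex:fermat}
For $f=x^a$, write $t=t_1$ and $\eta=\eta_1$. Then $J$ has the basis $x^i$, $t^i\eta$ with $0\le i\le a-2$. We have $N\eta=0$, $x\eta=0$, $x^{a-1}=0$ and
\[
(t^i\eta)(t^j\eta)=(\delta_{i,j+1}-\delta_{i,j})\,x^{a-2},\qquad i,j\in\ZZ/a\ZZ.
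\]
\end{example}

\section{Koszul description of Hochschild cohomology}\label{sec:koszul}
Let $S:=\ZZ[\bx]$. Let $F$ be the ring of $\ZZ$-valued functions on $L$, on which $L$ acts by $(\lambda\varphi)(\lambda')=\varphi(\lambda\lambda')$.
Let $\Lambda$ be the ring $S\otimes F$ with the relations $\varphi\,x_i=x_i\,(t_i\varphi)$, and put $\Lambda_G:=(\Lambda\otimes\kk)^M$.
Modules over $\Lambda_G$ are the $L/M$-graded $\kk[\bx]$-modules.
For $\kk=\CC$ we regard $g\in G$ as the function $\lambda\mapsto\lambda(g)$, and then $\Lambda_G=\CC[\bx]\rtimes G$.

Following \cite[Section~2]{S}, let $\A^*_\kk(f,G)$ be the cohomology of $\bigoplus_{p\geq0}\Hom(S^{\otimes p},\Lambda_G)$. The differential is the sum of the Hochschild differential and the insertion of $f$, and the product is the cup product.
This algebra is graded by parity and by weights in $L$, where $x_i$ has weight $t_i$ and $F$ has trivial weight. For $\kk=\CC$ it is $\A^*(f,G)$.

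Let $\K$ be the exterior algebra over $\ZZ[\bx,\by]$ on $\vartheta_1,\dots,\vartheta_n$, with the operator
\[
\delta=\sum_i(x_i-y_i)\frac{\partial}{\partial\vartheta_i}+\sum_i\frac{f(y_1,\dots,y_{i-1},x_i,\dots,x_n)-f(y_1,\dots,y_i,x_{i+1},\dots,x_n)}{x_i-y_i}\,\vartheta_i,
\]
so that $\delta^2=f(\bx)-f(\by)$. Put $K:=\Hom_{\ZZ[\bx,\by]}(\K,\Lambda)$.
The $R$-module $F$ is free on the characteristic function of $1\in L$. Hence $K$ is the exterior algebra over $R[\bx]$ on the dual variables $\theta_1,\dots,\theta_n$, the variable $y_i$ acts as $t_ix_i$, and the unit of $\Lambda$ is $N$.
We give $x_i$ weight $t_i$ and \emph{degree} $2q_i$, and $\theta_i$ weight $t_i^{-1}$ and degree $1-2q_i$.
The differential preserves weights and has degree $1$. Each weight space $K_\chi$ is bounded below, with terms free of finite rank over $R$.

For atomic $f$, write $\partial_i=\partial/\partial\theta_i$, with $\partial_{n+1}=0$ for chain type. The differential is
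\begin{equation}\label{eq:d}
d=\sum_i(1-t_i)x_i\theta_i+\sum_jV_j,\qquad V_j:=x_j^{a_j-1}\bigl(\alpha_jx_{j+1}\partial_j+\beta_jx_j\partial_{j+1}\bigr).
\end{equation}
Here $\alpha_j=1+t_j+\dots+t_j^{a_j-1}$ and $\beta_j=t_j^{a_j}$, except that for loop type $\alpha_n=t_1(1+t_n+\dots+t_n^{a_n-1})$ and $\beta_n=1$.
We have omitted a factor $(-1)^p$ on cochains of exterior degree $p$, which changes neither cocycles nor coboundaries.
As Laurent polynomials in $t_1,\dots,t_n$,
\begin{equation}\label{eq:ab}
(1-t_j)\alpha_j+(1-t_{j+1})\beta_j=1-t_j^{a_j}t_{j+1},
\end{equation}
and the right-hand side vanishes in $R$.

\begin{lemma}\label{lem:koszul}
There is an $L$-equivariant chain map $\cup:K\otimes K\to K$, compatible with weights and degrees, such that $\A^*_\kk(f,G)\cong H^*((K\otimes\kk)^M)$ as algebras for all $\kk$ and $G$.
Up to $L$-equivariant homotopy, $\cup$ has the unit $N$ and is $S$-bilinear.
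For a Thom--Sebastiani sum, $(K,\cup)$ can be taken to be the tensor product of those of the summands.
\end{lemma}
\begin{proof}
We check that the argument of \cite{S} works over $\ZZ$.
The Koszul resolution $\K$, the bar resolution $B$ and their tensor squares over $S$ are projective bimodule resolutions of $S$. Each carries an additional operator of homological degree $1$, and the total operator squares to $f(\bx)-f(\by)$.
If $P$ and $P'$ are two such objects, then $\Hom(P,P')$ is exact in positive homological degrees with respect to the differentials of the resolutions.
By induction on the homological degree, a lift of $\id_S$ therefore extends to a closed morphism $P\to\prod_pP'_p$ with components of homological degrees $0,2,4,\dots$, and any two such morphisms are homotopic.
All choices can be made compatibly with weights and degrees.

We obtain $\Phi:\K\to\prod_p B_p$ and $\Delta:\K\to\K\otimes_S\K$.
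For every bimodule on which $f$ is central, $\Phi$ induces a quasi-isomorphism of cochain complexes. Indeed, the cone is exact for the part of the differential which raises the cochain degree, so a cocycle can be killed starting from its top component.
Define $\cup$ by $\Delta$ and the product of $\Lambda$.
The maps $(\Phi\otimes\Phi)\Delta$ and $\Delta_{\rm bar}\Phi$ are homotopic, so the quasi-isomorphism is multiplicative on cohomology.
The same uniqueness gives the statements on the unit and on tensor products.
Finally, $(x_iz)\cup z'=x_i(z\cup z')$ and $z\cup(x_iz')=(t_ix_iz)\cup z'$, while $(1-t_i)x_i=d\partial_i+\partial_id$.
\end{proof}

Let $f$ be atomic and $\kk=\CC$. The element $\rho\in R$ corresponds to the function $|L|^{-1}\sum_g\rho(g)\,g$. So $K\otimes\CC$ is the direct sum of the complexes $K_g$ obtained by setting $t_i=g_i$.
By \cite{S}, $H^*(K_g)=\Jac(f^g)\xi_g$. The class of a cocycle is its coefficient of $\theta_1\cdots\theta_{d_g}$, restricted to $\Fix(g)$.
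By \cite[Section~5]{BT}, the resulting identification
\begin{equation}\label{eq:overC}
H^*(K\otimes\CC)=\Jac'(f,G_f)
\end{equation}
is an isomorphism of algebras.
Other conventions for dual bases change $\xi_g$ by a sign depending only on $d_g$, which does not affect \eqref{eq:BT}.

\section{Results}\label{sec:results}
Let $\D$ be the derived category of complexes of $\ZZ[L]$-modules graded by a degree in $\QQ$ and a parity, with odd differential of degree $1$.
Tensor products are taken over $\ZZ$, with the diagonal action and the sign rule given by the parity.
Let $\J_\chi\in\D$ be the module $J_\chi$ placed in degree $D(\chi)$ and parity $s(\chi)$, and put $\J:=\bigoplus_\chi\J_\chi$.
A morphism $\sigma:\J\otimes\J\to\J$ which is compatible with weights consists of classes
\[
\sigma_{\chi,\chi'}\in\Ext^{D(\chi)+D(\chi')-D(\chi\chi')}_{\ZZ[L]}(J_\chi\otimes J_{\chi'},J_{\chi\chi'}).
\]
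Composed with the cup product of group cohomology, it defines a product on
\[
H^*(M,\J\otimes\kk)=\bigoplus_{\chi\in L}\bigoplus_{p\ge0}H^p(M,J_\chi\otimes\kk),
\]
where the summand $(\chi,p)$ has weight $\chi$ and parity $s(\chi)+p$.

\begin{theorem}\label{thm:main}
Let $f$ be an invertible polynomial, $\kk$ a commutative ring, and $G\subseteq G_f$ the subgroup scheme given by $M\subseteq L$.
\begin{enumerate}
\item $J$ is a subring of $\Jac'(f,G_f)$, it is free over $\ZZ$, and $J\otimes\CC=\Jac'(f,G_f)$.
\item If $|M|$ is invertible in $\kk$, then $\A^*_\kk(f,G)\cong\Jac'_\kk(f,G)$.
\item In general, $\A^*_\kk(f,G)\cong H^*(M,\J\otimes\kk)$. The product is given by the morphism $\sigma$ of Proposition~\ref{prop:product}, which depends only on $f$.
\item If $|M|$ is not invertible in $\kk$, then neither $\A^*_\kk(f,G)$ nor its $G$-invariant part is a finitely generated $\kk$-module.
\end{enumerate}
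The isomorphisms are isomorphisms of $\ZZ/2\ZZ$-graded algebras. They preserve weights, and hence the $G$-actions.
\end{theorem}

The proof rests on three propositions on atomic polynomials, which are proved in the subsections below.

\begin{proposition}\label{prop:vanishing}
The cohomology of $K_\chi$ is a free abelian group concentrated in degree $D(\chi)$.
\end{proposition}

\begin{proposition}\label{prop:lattice}
The map $H^*(K)\to H^*(K\otimes\CC)=\Jac'(f,G_f)$ is an isomorphism onto $J$. We have $J_\chi=R\cdot\bx^{r(\chi)}\eta_{s(\chi)}$, with one exception: for loop type and even $n$,
\[
J_{\chi_n}=R\,\eta_n\oplus\ZZ\prod_{j\text{ odd}}x_j^{a_j-1}.
\]
\end{proposition}

Thus $K_\chi$ is a resolution of $J_\chi$, and $K\cong\J$ in $\D$. Let $\sigma$ be the morphism which corresponds to $\cup$.
Multiplication by $x_i$ on the explicit complex \eqref{eq:d} gives an endomorphism of $\J$ of degree $2q_i$, again denoted by $x_i$.
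Write $\J_s$ for $\J_{\chi_s}$ and $\sigma_{s,s'}$ for $\sigma_{\chi_s,\chi_{s'}}$.
The following rules determine $\sigma$ from \eqref{eq:BT} and \eqref{eq:d}.

\begin{proposition}\label{prop:product}
\begin{enumerate}
\item The morphism $\bx^{r(\chi)}:\J_{s(\chi)}\to\J_\chi$ is invertible, and
\[
\sigma_{\chi,\chi'}\circ(\bx^{r(\chi)}\otimes\bx^{r(\chi')})=\bx^{r(\chi)+r(\chi')}\circ\sigma_{s(\chi),s(\chi')}.
\]
\item We have $\J_0=\ZZ$, and both $\sigma_{0,s}$ and $\sigma_{s,0}$ are the identity of $\J_s$.
\item If $s,s'\ge1$ have the same parity, then $\sigma_{s,s'}$ lies in $\Ext^0$ and is the product of $J$.
\item If $1\le s<s'$ have different parities, then $x_{s'}:\J_{\chi_s\chi_{s'}}\to\J_{\chi_s\chi_{s'-1}}$ is invertible, and
\[
\sigma_{s,s'}=x_{s'}^{-1}\circ\sigma_{s,s'-1}\circ(1\otimes x_{s'}),\qquad
\sigma_{s',s}=x_{s'}^{-1}\circ\sigma_{s'-1,s}\circ(x_{s'}\otimes1).
\]
\end{enumerate}
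For a Thom--Sebastiani sum, $\sigma$ is the tensor product of the morphisms of the summands.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:koszul} and the K\"unneth formula, Propositions~\ref{prop:vanishing} and~\ref{prop:lattice} give $H^*(K)=J$ and $K\cong\J$ for every invertible $f$.
Since \eqref{eq:overC} is multiplicative, (1) follows.
As $K$ and $J$ are free over $\ZZ$, we have $H^*(K\otimes\kk)=J\otimes\kk$ as algebras.
If $|M|$ is invertible, then taking $M$-invariants is exact, which gives (2).

The complex $K\otimes\kk$ is bounded below, and its terms are coinduced $M$-modules.
So the natural map from $H^*((K\otimes\kk)^M)$ to the hypercohomology of $M$ with coefficients in $K\otimes\kk\cong\J\otimes\kk$ is an isomorphism. It is compatible with cup products. This proves (3).

Under the assumption of (4), $M$ has a cyclic direct factor whose order $e$ is not invertible in $\kk$.
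The part of trivial weight is $H^*(M,\kk)$, and it contains $\kk/e\kk\ne0$ in every positive even degree.
\end{proof}

\begin{example}
Let $f=x^p$ and $\kk=\FF_p$, with $p$ an odd prime.
For $G=G_f$ the algebra $\A^*_\kk(f,G)$ is the reduction of the ring in Example~\ref{ex:fermat}. It has dimension $2(p-1)$, although $f'=0$ and $G$ has a single point.
For trivial $G$ it is $\kk[x]\oplus\kk[x]\theta$.
Here $x\cdot x^{p-2}$ is a non-zero class in $H^1(L,J_{\chi_1}\otimes\kk)$, whereas this product vanishes in $J$.
So the classes $\sigma_{\chi,\chi'}$ of positive $\Ext$-degree are needed in (3).
\end{example}

\subsection{Vanishing}\label{sec:vanishing}
To a monomial $\bx^b\theta_I$ of $K$ attach the vector $m\in\ZZ^n_{\ge0}$ with $m_i=b_i$ for $i\in I$ and $m_i=b_i+1$ for $i\notin I$, and write $m=\sum_ju_jE_j$.
The monomial has weight $\chi$ if and only if $u\in u(\chi)+\ZZ^n$, and
\begin{equation}\label{eq:deg}
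\deg(\bx^b\theta_I)=\hat c+2\sum_ju_j-(n-|I|).
\end{equation}
The first sum in \eqref{eq:d} preserves $u$, and $V_j$ increases $u_j$ by one.
So the monomials with all $u_j\ge0$ span a subcomplex $K^+$.

\begin{lemma}\label{lem:lower}
The inclusion $K^+\otimes\kk\subseteq K\otimes\kk$ is a quasi-isomorphism for every $\kk$, and $K^+_\chi$ vanishes in degrees less than $D(\chi)$.
\end{lemma}
\begin{proof}
Filter $K/K^+$ by the number $\sum_j\max(0,-u_j)$. This filtration is exhaustive and bounded below.
The associated graded complex is a direct sum of complexes in each of which the negative entries of $u$ are fixed. Their differential is \eqref{eq:d} without the terms $V_j$ for which $u_j<0$.

Consider one summand, and choose $j$ with $u_j<0$ minimal. By \eqref{eq:mu} we have $u_{j-1}>0$.
The component of the differential from monomials containing $\theta_j$ to those not containing it is $\beta_{j-1}x_{j-1}^{a_{j-1}}\partial_j$, which is injective.
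A monomial without $\theta_j$ has $m_j\ge1$. Hence $u_{j-1}-1\ge a_j|u_j|>0$ and
\[
m_{j-1}-a_{j-1}=a_{j-1}(u_{j-1}-1)+u_{j-2}\ge4|u_j|-|u_j|>0.
\]
So this monomial is divisible by $x_{j-1}^{a_{j-1}}$, and its preimage lies in the same summand.
As $\beta_{j-1}$ is a unit, the component is bijective and the summand is contractible. This proves the first claim.

A monomial of $K^+_\chi$ has $u=u(\chi)+v$ with $v\in\ZZ^n_{\ge0}$. Put $s=s(\chi)$. By \eqref{eq:deg}, its degree exceeds $D(\chi)$ by at least
\[
2\sum_jv_j-\#\{i\le s\mid i\notin I\}.
\]
If $i\le s$ and $i\notin I$, then $a_iv_i+v_{i-1}=m_i>0$, so $v_i>0$ or $v_{i-1}>0$. The displayed number is therefore non-negative.
\end{proof}

\begin{lemma}\label{lem:nilp}
For every field $\kk$, each $x_i$ acts nilpotently on $H^*(K\otimes\kk)$.
\end{lemma}
\begin{proof}
Regard $t_1,\dots,t_n$ as independent invertible variables, and let $\tilde d$ be given by \eqref{eq:d} over $\kk[t^{\pm1}][\bx]$. By \eqref{eq:ab}, $\tilde d^2=\sum_j\bx^{E_j}(1-t^{E_j})$.
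Adjoin odd variables $\zeta_1,\dots,\zeta_n$ and consider the differential
\[
\tilde d+\sum_j(1-t^{E_j})\frac{\partial}{\partial\zeta_j}-\sum_j\bx^{E_j}\zeta_j.
\]
This complex projects onto $K\otimes\kk$.
The elements $1-t^{E_j}$ form a regular sequence, so the kernel is exact for the middle term of the differential.
It is then acyclic, since a cocycle can be killed starting from its component of lowest degree in $\zeta$.
The operator $-\partial/\partial\zeta_j$ is a null-homotopy of $\bx^{E_j}$. Hence $\bx^{E_j}$ annihilates $H^*(K\otimes\kk)$.

This settles $i=n$ for chain type. In the remaining cases, the element
\[
d\theta_{i+1}+\theta_{i+1}d=\beta_ix_i^{a_i}+\alpha_{i+1}x_{i+1}^{a_{i+1}-1}x_{i+2}
\]
also annihilates the cohomology. Its product with $x_i^{a_i}$ is congruent to $\beta_ix_i^{2a_i}$ modulo $\bx^{E_i}$, because $a_{i+1}\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
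First work over a field $\kk$, omitted from the notation.
Let $K^-$ be the cokernel of the last map in the \v Cech complex
\[
K\longrightarrow\bigoplus_iK[x_i^{-1}]\longrightarrow\cdots\longrightarrow K[(x_1\cdots x_n)^{-1}].
\]
It is spanned by the monomials with all $b_i<0$.
The \v Cech complex is exact at all other places, and the localizations are acyclic by Lemma~\ref{lem:nilp}. Hence $H^e(K^-)\cong H^{e+n}(K)$.

Pair $K$ with $K^-$ as follows. Reverse the order of the $\theta_i$ in the first argument, multiply, and take the coefficient of $1\cdot(x_1\cdots x_n)^{-1}\theta_1\cdots\theta_n$, where $1\in L$.
This pairing is perfect on homogeneous pieces, and $d$ is self-adjoint for it.
The chosen monomial has degree $2\hat c-n$ and weight $(t_1\cdots t_n)^{-2}$. Therefore
\[
H^e(K_\chi)^\vee\cong H^{2\hat c-e}(K_{\chi^*}),\qquad\chi^*:=\chi^{-1}(t_1\cdots t_n)^{-2}.
\]
We have $u(\chi^*)\equiv-u(\chi)$ modulo $\ZZ^n$, so $D(\chi^*)=2\hat c-D(\chi)$.
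Lemma~\ref{lem:lower}, applied to both $\chi$ and $\chi^*$, shows that $H^e(K_\chi)=0$ for $e\ne D(\chi)$.

Now work over $\ZZ$. For $e\ne D(\chi)$ the finitely generated group $H^e(K_\chi)$ has zero reduction modulo every prime, by the universal coefficient theorem. So it vanishes.
By Lemma~\ref{lem:lower}, $H^{D(\chi)}(K_\chi)$ is the group
\[
Z_\chi:=\{\text{cocycles of degree $D(\chi)$ in $K_\chi^+$}\},
\]
which is free.
\end{proof}

\subsection{Cocycles}\label{sec:cocycles}
Put $z_0:=N$. Let $1\le s\le n$ for chain type and $s=n$ for loop type.
Call $j$ an \emph{edge} if $1\le j\le s-1$ for chain type, or if $1\le j\le n$ for loop type.
Let $C:=\{1\le c\le s\mid c\equiv s\bmod2\}$. For an edge $j$, define
\[
\begin{aligned}
c(j)&:=j,&\kappa_j&:=-\beta_jx_j^{a_j-1}\partial_j\partial_{j+1}&&\text{if }j\in C,\\
c(j)&:=j+1,&\kappa_j&:=\alpha_jx_j^{a_j-1}\partial_j\partial_{j+1}&&\text{if }j\notin C.
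\end{aligned}
\]
Let $\nu_s\in R$ be the sum of the elements of the subgroup $\langle t_{s+1}\rangle$ for chain type, and let $\nu_s=1$ for loop type. Put
\begin{equation}\label{eq:z}
T_c:=1-t_c+\sum_{c(j)=c}\kappa_j,\qquad z_s:=\nu_s\prod_{c\in C}T_c\;(\theta_1\cdots\theta_s).
\end{equation}

\begin{lemma}\label{lem:cocycle}
The element $z_s$ is a cocycle, and $\bx^{r(\chi)}z_{s(\chi)}\in Z_\chi$ for every $\chi$.
\end{lemma}
\begin{proof}
We have $[d,\partial_j\partial_{j+1}]=(1-t_j)x_j\partial_{j+1}-(1-t_{j+1})x_{j+1}\partial_j$. Together with \eqref{eq:ab}, this gives $[d,\kappa_j]=-(1-t_{c(j)})V_j$.
Put $W_c:=\sum_{c(j)=c}V_j$.
The definitions give $\kappa_jV_j=0$, and $\kappa_{c-1}V_c+\kappa_cV_{c-1}=0$ whenever $c(c-1)=c(c)=c$.
Hence $[d,T_c]=-(1-t_c)W_c=-T_cW_c$.
The operators $T_c$ commute with each other and with all $V_j$, so
\[
dz_s=\nu_s\prod_{c\in C}T_c\,\Bigl(d-\sum_{j\text{ edge}}V_j\Bigr)(\theta_1\cdots\theta_s).
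\]
For loop type this is zero.
For chain type, the terms $(1-t_i)x_i\theta_i$ with $i>s$ are killed by $\nu_s$. The only other non-zero term is $\alpha_sx_s^{a_s-1}x_{s+1}\partial_s$.
It is killed by $\nu_sT_s$, because $T_s\partial_s=(1-t_s)\partial_s$ and $\nu_s(1-t_s)\alpha_s=0$ by \eqref{eq:ab}.

The monomial $\bx^{r(\chi)}\theta_1\cdots\theta_{s(\chi)}$ has $u=u(\chi)$ and degree $D(\chi)$. Each $\kappa_j$ preserves the degree and increases $u_j$ by one. This proves the second claim.
\end{proof}

The monomials in $z_s$ correspond to sets of edges $j$ for which the pairs $\{j,j+1\}$ are disjoint.
Let $Z'_\chi:=R\,\bx^{r(\chi)}z_{s(\chi)}\subseteq Z_\chi$. For loop type, even $n$ and $\chi=\chi_n$, we enlarge $Z'_\chi$ by the cocycle $N\prod_{j\text{ odd}}x_j^{a_j-1}$, which also lies in $Z_\chi$.
In the next two subsections we verify the following.
\begin{itemize}
\item[(a)] The class of $z_s$ in $\Jac'(f,G_f)$ is $\eta_s$.
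\item[(b)] There are additive maps $\pi_\chi$ from $Z_\chi$ to $R$ or $R^2$ such that $\pi_\chi(Z'_\chi)$ is saturated, and the ranks of these images add up to $\sum_g\mu_{f^g}$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}, given {\rm(a)} and {\rm(b)}]
By \eqref{eq:overC}, the ranks of the $Z_\chi$ also add up to $\sum_g\mu_{f^g}$. So $Z_\chi$ and $\pi_\chi(Z'_\chi)$ have the same rank, and $\pi_\chi$ is injective.
Saturation gives $\pi_\chi(Z_\chi)=\pi_\chi(Z'_\chi)$, whence $Z_\chi=Z'_\chi$.
The group $H^*(K)$ is torsion free, so it embeds into $\Jac'(f,G_f)$.
Its image is an $R[\bx]$-submodule, and by (a) it is generated by the $\eta_s$.
\end{proof}

\subsection{Chain type}
Let $d_g=k$. Then $\nu_s(g)$ equals $a_{s+1}\cdots a_n$ if $k\le s$, and $0$ otherwise.
The coefficient of $\theta_1\cdots\theta_k$ in $z_s$ is zero unless $k\le s$ and $k\equiv s\bmod2$. In that case it comes from the edges $j=k+1,k+3,\dots,s-1$.
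Each of them contributes $-\alpha_j(g)x_j^{a_j-1}=-a_jx_j^{a_j-1}$, and each $c\in C$ with $c\le k$ contributes $1-g_c$.
After division by $|L|$ we obtain \eqref{eq:etachain}. This proves (a).

For (b), put $s=s(\chi)$. Let $\pi_\chi$ be the coefficient of the monomial of $\bx^{r(\chi)}z_s$ given by the edges $s-1,s-3,\dots$. Then $\pi_\chi(Z'_\chi)=p_sR$, where $p_0=N$ and
\[
p_s=\begin{cases}\nu_s\,\alpha_{s-1}\alpha_{s-3}\cdots\alpha_1&s\text{ even},\\ \nu_s\,\alpha_{s-1}\alpha_{s-3}\cdots\alpha_2\,(1-t_1)&s\text{ odd}.\end{cases}
\]
Put $t=t_1$ and $A_j=a_1\cdots a_j$, so that $R=\ZZ[t]/(t^{A_n}-1)$. Up to units,
\[
\alpha_j=\frac{t^{A_j}-1}{t^{A_{j-1}}-1},\qquad\nu_s=\frac{t^{A_n}-1}{t^{A_s}-1}.
\]
Hence $p_s$ is a unit times a monic divisor of $t^{A_n}-1$, and $p_sR$ is saturated.
Its rank is the number of $g$ with $p_s(g)\ne0$, that is, with $d_g\le s$ and $d_g\equiv s\bmod2$.

By Lemma~\ref{lem:weights}, the number $n_s$ of weights with $s(\chi)=s$ is $(a_{s+1}-1)a_{s+2}\cdots a_n$ for $s<n$, and $n_n=1$. For $d_g=k$ we have
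\[
\sum_{s\ge k,\ s\equiv k\ (2)}n_s=\sum_{i=k}^n(-1)^{i-k}a_{i+1}\cdots a_n=\mu_{f^g}.
\]
Summing over $g$ proves (b).

\subsection{Loop type}
The coefficient of $\theta_1\cdots\theta_n$ in $z_n$ is $\prod_{c\in C}(1-t_c)$.
A term free of the $\theta_i$ exists only for even $n$, and it comes from all odd edges or from all even edges. At $g=\id$ these two terms add up to $\omega$. This gives \eqref{eq:etaloop} and proves (a).

For each of the $|L|-1$ weights $\chi\ne\chi_n$, let $\pi_\chi$ be the coefficient of $\bx^{r(\chi)}$. The image of $Z'_\chi$ is $\ZZ N$, which is saturated of rank one. It remains to treat $\chi_n$.

Let $n$ be odd. Take the coefficient of the monomial given by the edges $2,4,\dots,n-1$. The image is the ideal generated by $(1-t_1)\alpha_2\alpha_4\cdots\alpha_{n-1}$.
Each $1-t_i$ generates the augmentation ideal $\mathfrak a$ of $R$, so $\alpha_j\mathfrak a=\mathfrak a$ by \eqref{eq:ab}.
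The image is therefore $\mathfrak a$, which is saturated of rank $|L|-1=a_1\cdots a_n$.

Let $n$ be even. Take the coefficients of $\prod_{j\text{ even}}x_j^{a_j-1}$ and $\prod_{j\text{ odd}}x_j^{a_j-1}$.
The first coefficient of $z_n$ is the unit $\pm\prod_{j\text{ even}}\beta_j$. So the image has the form $R\cdot(1,\rho)\oplus\ZZ\cdot(0,N)$ for some $\rho\in R$. It is saturated of rank $|L|+1=a_1\cdots a_n$.

In both cases the ranks add up to $|L|-1+a_1\cdots a_n=\sum_g\mu_{f^g}$. This proves (b).

\subsection{Products}
\begin{proof}[Proof of Proposition~\ref{prop:product}]
Multiplication by $\bx^{r(\chi)}$ maps $Z_{\chi_{s(\chi)}}=Z'_{\chi_{s(\chi)}}$ bijectively onto $Z_\chi=Z'_\chi$, so it is invertible in $\D$.
The rest of (1), part (2) and the final assertion follow from Lemma~\ref{lem:koszul}.

For (3), let $1\le s\le s'$ have the same parity. For chain type put
\[
Y_{s,s'}:=x_1^{a_1-2}x_2^{a_2-1}\cdots x_s^{a_s-1}\cdot x_{s+2}^{a_{s+2}-1}x_{s+4}^{a_{s+4}-1}\cdots x_{s'}^{a_{s'}-1}\cdot x_{s'+1},
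\]
and for loop type put $Y_{n,n}:=x_1^{a_1-1}\cdots x_n^{a_n-1}$.
In both cases the product of $Y_{s,s'}$ with $(x_1\cdots x_s)(x_1\cdots x_{s'})$ is the product of the $(s+s')/2$ monomials $\bx^{E_j}$ with $j=1,\dots,s,s+2,s+4,\dots,s'$.
So $Y_{s,s'}$ has weight $\chi_s\chi_{s'}$ and degree $D(\chi_s)+D(\chi_{s'})$.
By Lemma~\ref{lem:weights} it equals $\bx^{r(\chi)}$ for some $\chi$ with $s(\chi)=0$, and so its degree is also $D(\chi_s\chi_{s'})$.
Thus $\sigma_{s,s'}$ and $\sigma_{s',s}$ lie in $\Ext^0$, and they are determined by the product on cohomology.

Case (4) occurs only for chain type. The monomial $Y_{s,s'-1}$ is divisible by $x_{s'}$. By Lemma~\ref{lem:weights}, the quotient is again of the form $\bx^{r(\chi)}$ with $s(\chi)=0$.
So $x_{s'}$ maps a generator of $J_{\chi_s\chi_{s'}}\cong\ZZ$ to a generator of $J_{\chi_s\chi_{s'-1}}\cong\ZZ$, and it is invertible in $\D$.
The two formulas now follow from the bilinearity in Lemma~\ref{lem:koszul}.
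\end{proof}

\section{Matrix factorizations}\label{sec:MF}
Let $\MF_G(f)$ be the $\ZZ/2\ZZ$-graded $\kk$-linear dg-category of factorizations of $f$ on finitely generated projective $L/M$-graded $\kk[\bx]$-modules.

\begin{theorem}\label{thm:MF}
Let $\kk$ be a regular noetherian ring of finite dimension in which $[G_f:G]$ is invertible. Then $\Jac_\kk(f,G)\cong\HH^*(\MF_G(f))$ as $\ZZ/2\ZZ$-graded algebras.
\end{theorem}
\begin{proof}
Put $\Gamma:=\Lambda_G$. It contains the separable subalgebra $\Gamma_0$ of $\kk$-valued functions on $L/M$.
By the comparison argument in Lemma~\ref{lem:koszul}, the Hochschild cohomology of the curved algebra $(\Gamma,f)$ can be computed with the bar resolution relative to $\Gamma_0$.
A $\Gamma_0$-bimodule map $\Gamma^{\otimes_{\Gamma_0}p}\to\Gamma$ is the same as a map $S^{\otimes p}\to\Gamma$ which preserves the $L/M$-grading.
So this cohomology is the $G$-invariant part of $\A_\kk^*(f,G)$, and it equals $\Jac_\kk(f,G)$ by Theorem~\ref{thm:main}.

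The ring $\Gamma\otimes_\kk\Gamma^{\rm op}$ is noetherian of finite global dimension.
Hence the absolute derived category of finitely generated factorizations of $f\otimes1-1\otimes f$ is the homotopy category of the projective ones \cite[Section~3]{Po}.
The diagonal bimodule $\Gamma$ is an object of this category, and its endomorphism algebra is the cohomology just computed.
We use the following criterion of \cite[Sections~2 and~3]{PP}, compare \cite{Dy}: this algebra is $\HH^*(\MF_G(f))$ provided that $\Gamma$ lies in the thick subcategory generated by external tensor products of matrix factorizations.
Indeed, the functor to bimodules over $\MF_G(f)$ takes external products to representable bimodules. It is thus fully faithful on that subcategory, and it takes $\Gamma$ to the diagonal.

Let $e$ be a large multiple of $|L|$. The central elements $x_i^e$ act by zero on the endomorphism algebra of $\Gamma$, since its degrees are bounded.
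So $\Gamma$ is a direct summand of the iterated cone $\Gamma/(x_1^e,\dots,x_n^e)$.
This quotient has a finite filtration whose factors are bimodules free of rank one over $\kk$ and annihilated by all $x_i$.
Each factor is the external product of a left and a right module of the same kind, and so it is represented by the external product of their Koszul matrix factorizations.
The criterion therefore applies.
\end{proof}

\section{Non-invertible polynomials}\label{sec:noninv}
Let $\kk=\CC$. For an isolated singularity $f$ and a finite diagonal group $G$, put $\Omega':=\bigoplus_g\Omega_{f^g}$. Here $\Omega_{f^g}$ is the module of top degree forms on $\Fix(g)$ modulo multiples of $df^g$.
The axioms of a $G$-twisted Jacobian algebra \cite[Section~3.2]{BTW} ask for the following.
\begin{enumerate}
\item The algebra is $G$-graded, with identity component $\Jac(f)$. Its $g$-component is isomorphic to $\Omega_{f^g}$ and has parity $d_g$.
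\item $\Omega'$ is a graded free module over it, generated by a volume form, and the action of $\Jac(f)$ is the usual one.
\item The group $\Aut(f,G)$ of polynomial automorphisms which preserve $f$ and normalize $G$ acts, through $\Omega'$, by algebra automorphisms. Moreover $XY=(-1)^{d_gd_h}g^*(Y)X$ for $X$ in the sector $g$ and $Y$ in the sector $h$.
\item The orbifold residue pairing satisfies $\langle X\omega,\omega'\rangle=(-1)^{d_gd_h}\langle\omega,(h^{-1})^*(X)\,\omega'\rangle$ for $X$ in the sector $g$ and $\omega\in\Omega_{f^h}$.
\item The algebra is compatible with enlarging $G$ inside $G_f$.
\end{enumerate}
Part (b) of the conjecture in \cite[Section~3.4]{BTW} states that these axioms determine the $G$-invariant subalgebra up to isomorphism.

\begin{proposition}
Let $f$ be a general cubic form in six variables and $G=G_f$. There are two $G$-twisted Jacobian algebras of $f$ whose invariant subalgebras are not isomorphic.
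In particular, one of these subalgebras is not isomorphic to $\HH^*(\MF_G(f))$.
\end{proposition}
\begin{proof}
By \cite{MM}, the only linear maps preserving $f$ are the scalar cube roots of unity. So $G=G_f=\{\id,g,g^2\}$, and (5) is empty.
Let $h\in\Jac(f)$ be the element of degree six with residue one.
For $\varepsilon\in\{0,1\}$, define a commutative product on $A_\varepsilon:=\Jac(f)\oplus\CC\xi\oplus\CC\xi'$ which extends that of $\Jac(f)$ by
\[
x_i\xi=x_i\xi'=0,\qquad\xi\xi'=h,\qquad\xi^2=\varepsilon\xi',\qquad\xi'^2=0.
\]
It is associative, because $x_ih=0$ and all ways of multiplying out $\xi\xi\xi'$ and $\xi\xi'\xi'$ give zero.
Identify $A_\varepsilon$ with $\Omega'$ by means of $dx_1\wedge\dots\wedge dx_6$, sending $\xi$ and $\xi'$ to the constant function $1$ in the sectors $g$ and $g^2$. Then (1) and (2) hold.

An element of $\Aut(f,G)$ fixes the origin, and its linear part preserves $f$, so this linear part lies in $G$.
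Hence the element centralizes $G$ and has Jacobian determinant one. It therefore fixes $\xi$, $\xi'$ and $h$. This gives (3).

On a sector $\gamma$, the pairing of \cite{BTW} is the residue pairing of $f^\gamma$ multiplied by $(-1)^{d_\gamma}e^{-\pi\sqrt{-1}\,{\rm age}(\gamma)}|G|$. The ages are $0$, $2$ and $4$, so this factor is always $3$.
Thus $\langle X,Y\rangle$ is three times the residue of the identity component of $XY$, and (4) follows from (3).

The invariant subalgebra is spanned by $\xi$, $\xi'$ and the parts of $\Jac(f)$ of degrees $0$, $3$ and $6$.
The cube of its maximal ideal is zero for $\varepsilon=0$, and it contains $\xi^3=h\ne0$ for $\varepsilon=1$.
\end{proof}

\end{document}
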